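\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FM}{\mathbf{M}}
\newcommand{\FP}{\mathbf{P}}
\newcommand{\FL}{\mathbf{L}}
\newcommand{\FI}{\mathbf{I}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\lag}{\langle}
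\newcommand{\rag}{\rangle}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\jk}{\langle k\rangle}
\newcommand{\trn}{|\!|\!|}
\newcommand{\RE}{\operatorname{Re}}

\begin{document}

\title[The Vlasov-Poisson-Boltzmann system: a short proof]
{A Short Proof of Global Existence and Decay for the
Vlasov-Poisson-Boltzmann System with Soft Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duan, Yang and Zhao showed that, for cutoff soft potentials with
$-2\le\ga<0$, small neutral perturbations of a Maxwellian in $\R^3$ give
global solutions of the Vlasov-Poisson-Boltzmann system that decay like
solutions of the heat equation. We derive their theorem, in a stronger
form, from one energy inequality. Every spatial derivative is multiplied
by $(1+t)^{1/2}$, the velocity weight is applied after subtracting the
low-frequency fluid part of the solution, and the decay follows by
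Fourier splitting. No decay theory for the linearized system is needed.
The only estimate on the collision operator that we quote is its
classical unweighted coercivity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Problem}

A dilute gas of electrons moving against a uniform background of ions is
governed by the Vlasov-Poisson-Boltzmann (VPB) system
\begin{equation}\label{vpb}
\pa_tf+\xi\cdot\na_xf+\na_x\phi\cdot\na_\xi f=Q(f,f),\qquad
\De_x\phi=\int_{\R^3}f\,d\xi-1,
\end{equation}
where $x,\xi\in\R^3$, $f(0)=f_0$, and $\phi\to0$ as $|x|\to\infty$. The
collision operator is
\begin{gather*}
Q(f,g)=\iint_{\R^3\times\mathbb S^2}|\xi-\xi_*|^\ga q_0(\theta)
\{f(\xi_*')g(\xi')-f(\xi_*)g(\xi)\}\,d\om\,d\xi_*,\\
\xi'=\xi-[(\xi-\xi_*)\cdot\om]\om,\qquad
\xi_*'=\xi_*+[(\xi-\xi_*)\cdot\om]\om,
\end{gather*}
where $\theta$ is the angle between $\om$ and $\xi-\xi_*$, and
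$0\le q_0(\theta)\le C|\cos\theta|$. We study solutions close to
$\FM=(2\pi)^{-3/2}e^{-|\xi|^2/2}$.

Guo \cite{Guo02} proved the stability of $\FM$ for hard spheres on the
torus, and Duan and Strain \cite{DS} found the decay rates in $\R^3$.
Duan, Yang and Zhao treated hard potentials in \cite{DYZh}, and the soft
potentials $-2\le\ga<0$ with neutral data in \cite{DYZ}. Xiao, Xiong and
Zhao removed the neutrality assumption, first for $-1\le\ga<0$
\cite{XXZ13} and then for $-3<\ga<0$ \cite{XXZ17}. Wu, Zhou and Li
\cite{WZL} gave an $H^2$--$W^{2,\infty}$ theory that is uniform in the
Knudsen number. The proofs in \cite{DYZ,XXZ17,WZL} couple several
weighted energy estimates to a decay theorem for the linearized system.
Our aim is to prove the theorem of \cite{DYZ} without this machinery.

\subsection{Main results}

Put $f=\FM+\FM^{1/2}u$ and $E=\na_x\phi$, and define
\begin{gather*}
\Ga(g,h)=\FM^{-1/2}Q(\FM^{1/2}g,\FM^{1/2}h),\qquad
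\FL g=\Ga(\FM^{1/2},g)+\Ga(g,\FM^{1/2}),\\
F_Eg=E\cdot\big(\na_\xi-\tfrac12\xi\big)g .
\end{gather*}
With $a=\int\FM^{1/2}u\,d\xi$, the system \eqref{vpb} reads
\begin{equation}\label{eq.u}
\left\{\begin{aligned}
&\pa_tu+\xi\cdot\na_xu-E\cdot\xi\FM^{1/2}-\FL u=G:=\Ga(u,u)-F_Eu,\\
&E=\na_x\De_x^{-1}a,\qquad u(0)=u_0 .
\end{aligned}\right.
\end{equation}
We use the weights of \cite{DYZ},
\begin{equation}\label{def.w}
w_j(t,\xi)=\jx^{\ga(j-\ell)}e^{q(t)\jx^2},\qquad
q(t)=q+\frac{\la}{(1+t)^\vth},\qquad 0\le j\le N,
\end{equation}
where $\jx=(1+|\xi|^2)^{1/2}$. We also write
$\pa^\al_\be=\pa_x^\al\pa_\xi^\be$ and $Z_1=L^2_\xi(L^1_x)$, and
$\|\cdot\|$ is the $L^2$ norm.

\begin{theorem}\label{thm}
Let $-2\le\ga<0$, $N\ge8$, $\ell\ge\max\{N,-1/\ga\}$, $q\ge0$, $\la>0$,
$q+\la\le\frac1{20}$ and $0<\vth\le\frac12$. There are $\eps_0,C_0>0$
with the following property. Suppose that $\FM+\FM^{1/2}u_0\ge0$, that
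$\iint\FM^{1/2}u_0\,dx\,d\xi=0$, and that
\[
\eps:=\sum_{|\al|+|\be|\le N}\|w_{|\be|}(0)\pa^\al_\be u_0\|
+\|(1+|x|)u_0\|_{Z_1}\le\eps_0 .
\]
Then \eqref{eq.u} has a global solution with $\FM+\FM^{1/2}u\ge0$ such
that, for all $t\ge0$,
\begin{multline}\label{main}
\sum_{|\al|+|\be|\le N}(1+t)^{\frac{|\al|}2}\|w_{|\be|}\pa^\al_\be u(t)\|
+\sum_{|\al|\le N}(1+t)^{\frac{|\al|}2}\|\pa^\al\na_x\phi(t)\|\\
\le C_0\,\eps\,(1+t)^{-\frac34}.
\end{multline}
It is the only solution for which the left side of \eqref{main} is
locally bounded in $t$.
\end{theorem}

\begin{remark}
Theorem \ref{thm} contains \cite[Theorem 1.1]{DYZ}. That theorem assumes
$q,\la\ll1$, $\vth\le\frac14$ and
$\ell\ge1+\max\{N,\frac{\ell_0}2-\frac1\ga\}$ with $\ell_0>\frac52$, and
it adds $|\xi|^{-\ga\ell_0/2}$ to the weight in the $Z_1$ norm. These
hypotheses imply ours. Its conclusion, besides existence, uniqueness and
positivity, is
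\[
\trn u\trn_{N,\ell,q}+(1+t)^{\frac34}\trn u\trn_{N,\ell-1,q}
+(1+t)^{\frac54}\|\na_x^2\phi\|_{H^{N-1}}\le C\eps_0,
\]
where $\trn u\trn_{N,\ell,q}
=\sum_{|\al|+|\be|\le N}\|w_{|\be|}\pa^\al_\be u\|+\|\na_x\phi\|_{H^N}$.
This norm increases with $\ell$, so the first two terms are bounded by
\eqref{main}. For the third, use the terms of \eqref{main} with
$|\al|\ge1$.
\end{remark}

\begin{remark}
Faster decay of higher derivatives was obtained in \cite{XXZ17} under
other restrictions on $\ell$ and $\vth$, with reduced rates at the top
orders. In \eqref{main} the rate of the heat equation holds up to order
$N$. Unlike \cite{XXZ17}, we do not treat non-neutral data. Our proof
does extend to $-3<\ga<-2$; see Remark \ref{rem.soft}.
\end{remark}

\subsection{Strategy of the proof}

Split $\Ga=\Ga^+-\Ga^-$ into gain and loss terms, and write
$\FL=-\nu+K$, where $\nu g=\Ga^-(\FM^{1/2},g)$ and $\nu\sim\jx^\ga$. Let
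$\FP$ be the orthogonal projection of $L^2_\xi$ onto the span $\CN$ of
$\FM^{1/2}$, $\xi\FM^{1/2}$ and $|\xi|^2\FM^{1/2}$, and write
\[
\FP u=\{a+b\cdot\xi+c(|\xi|^2-3)\}\FM^{1/2}.
\]
We quote the following classical facts \cite{CIP,Guo03,Mo}. Collisions
conserve mass, that is, $\int\FM^{1/2}\Ga(g,g)\,d\xi=0$. The operator
$\FL$ is symmetric and vanishes on $\CN$, and for some $\ka_0>0$
\begin{equation}\label{coerc}
-\int_{\R^3}g\,\FL g\,d\xi\ge\ka_0\int_{\R^3}\nu\,|\{\FI-\FP\}g|^2\,d\xi .
\end{equation}
As in \cite{DYZ}, $q_0$ is understood to be nondegenerate, so that
$\nu\sim\jx^\ga$ and \eqref{coerc} hold. Positivity almost everywhere is
enough. Beyond this we use only that $q_0$ is bounded.

Set $\tau=1+t$ and $D^\al_\be=\tau^{|\al|/2}\pa^\al_\be$, and define
\begin{gather*}
\|g\|_N^2=\sum_{|\al|\le N}\|D^\al g\|^2,\qquad
\trn g\trn^2=\sum_{|\al|+|\be|\le N}\|w_{|\be|}D^\al_\be g\|^2,\\
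\trn g\trn_+^2=\sum_{|\al|+|\be|\le N}\|\jx w_{|\be|}D^\al_\be g\|^2,
\qquad X(t)^2=\trn u\trn^2+\|E\|_N^2 .
\end{gather*}
Then \eqref{main} says that $X\le C\eps\tau^{-3/4}$. We construct an
energy $\CE\sim X^2$ and a dissipation rate $\CD$ such that, as long as
$\tau^{3/4}X$ is small,
\begin{gather}
\frac{d}{dt}\CE+\ka\CD\le C_1\tau^{-1}\CE,\label{A}\\
\CE\le C_2\Big(\tau^{\frac34}+\frac\tau r\Big)\CD
+C(r)\,\tau^{-\frac32}\Phi^2\qquad\text{for every }r\ge1 .\label{B}
\end{gather}
Here $\Phi$ is a bound for the Fourier transform of $(u,E)$ that is
uniform in the frequency. The constant $C_1$ is not small. This does not
matter, since $r$ may be taken as large as we like, and the two
inequalities give $\CE\le C(\eps^2+\Phi^2)\tau^{-3/2}$.

\subsection{Difficulties and ideas}

The force term $F_Eu$ grows with $\xi$, whereas the collision frequency
tends to zero. We keep the remedy of \cite{DYZh,DYZ}, an exponential
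weight that decreases in time and so produces the damping
$\tau^{-1-\vth}\jx^2$. The algebraic factor in \eqref{def.w} is Guo's
\cite{Guo03}. Three choices shorten the rest of the argument.

The first is the scaled derivative $D^\al_\be$. In the scaled norms
Sobolev's inequality gains a factor $\tau^{-3/4}$, so every nonlinear
term carries a small multiple of $\tau^{-3/2}$. Crude product estimates
are then enough. In particular, we never decompose the arguments of
$\Ga$, and we need no gain of $\nu$ from it. Time weights that grow with
$|\al|$ were used in \cite{XXZ17}. The observation behind \eqref{mu}
below, that the two kinds of damping can be interpolated, also comes
from that paper.

The second is to place the velocity weights on
\begin{equation}\label{def.v}
v=u-\bar u,\qquad \bar u=\Pi\FP u,
\end{equation}
where $\Pi$ is the Fourier projection in $x$ onto $\{|k|\le1\}$. The
equation for $v$ loses no derivatives, and its linear source is bounded
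by the unweighted dissipation. One computation therefore covers all
$(\al,\be)$. For the linearized equation, this distinction between low
and high frequencies appears in \cite{St} and \cite[Section 3]{DYZ}. We
apply it to the nonlinear equation.

The third is Schonbek's Fourier splitting \cite{Sch}, which gives
\eqref{B}. It replaces the linear decay theorem, Duhamel's formula, and
the iteration over the exponents $\ell,\ell-\frac12,\ell-1$ in
\cite{DYZ}. The bound on $\Phi$ needs only the unweighted energy
identity. Related ways of obtaining decay from a low-frequency norm are
in \cite{GW,SS}.

The other ingredients are standard, and we include their short proofs.
The dissipation of $(a,b,c)$ comes from the moment method of Kawashima
\cite{Ka} and Guo \cite{Guo04}, in the form of \cite{DS}. Lemmas
\ref{lem.coll} and \ref{lem.gard} are simple versions of estimates in
\cite{Guo03,SG}. The local solution is built by the usual
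positivity-preserving iteration, as in \cite{Guo02}.

Section \ref{s2} treats the weights and the collision operators, Section
\ref{s3} a single Fourier mode, and Section \ref{s4} the nonlinear
terms. We prove \eqref{A} in Section \ref{s5}, and \eqref{B} and the
theorem in Section \ref{s6}.

\subsection{Notations}

Unless we say otherwise, the constants $C,\ka>0$ and those implicit in
$\lesssim$ and $\sim$ depend only on $q_0$ and the parameters of Theorem
\ref{thm}. The norm and inner product of $L^2_\xi$ are $|\cdot|_2$ and
$(\cdot\,|\,\cdot)$. Those of $L^2_{x,\xi}$ or $L^2_x$ are $\|\cdot\|$
and $\lag\cdot,\cdot\rag$. A hat denotes the unitary Fourier transform
in $x$, with dual variable $k$. We let $\CG$ be the space of polynomials
in $\xi$ of degree at most three multiplied by $\FM^{1/2}$, and $\FP_3$
the orthogonal projection of $L^2_\xi$ onto $\CG$. A solution of
\eqref{eq.u} on a compact interval $J$ is called \emph{regular} if
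$X\in L^\infty(J)$ and $\trn u\trn_+\in L^2(J)$.

\section{Preliminaries}\label{s2}

Rescaling Sobolev's inequality by $x\mapsto\tau^{1/2}x$ gives, for
functions with values in a Hilbert space,
\begin{equation}\label{sob}
\sup_x|g|\lesssim\tau^{-\frac34}\sum_{|\al|\le2}\|D^\al g\|,
\qquad\text{and hence}\qquad
\|gh\|_N\lesssim\tau^{-\frac34}\|g\|_N\|h\|_N
\end{equation}
when one factor is scalar. Let $\tilde w=e^{q(t)\jx^2}$. The assumptions
on $\ga$ and $\ell$ imply
\begin{equation}\label{w}
\begin{gathered}
1\le\tilde w\le w_j\le w_{j-1}\le\jx^2w_j,\qquad \jx\tilde w\le w_0,\\
|\na_\xi w_j|\lesssim\jx w_j,\qquad
-\pa_tw_j\ge\la\vth\,\tau^{-\frac32}\jx^2w_j ,
\end{gathered}
\end{equation}
and the second line also holds for $\tilde w$. The total damping rate
will be
\begin{equation}\label{mu}
\mu:=\jx^\ga+\tau^{-\frac32}\jx^2
\ge\jx^{-2}+\tau^{-\frac32}\jx^2\ge\tau^{-\frac34}.
\end{equation}
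Since $\CG$ has finite dimension and $q(t)\le\frac1{20}$,
\begin{equation}\label{gauss}
|\jx^2w_0\pa_\be g|_2\lesssim|g|_2\qquad
\text{for }g\in\CG,\ |\be|\le N+1 .
\end{equation}

We turn to the collision operators. All their derivatives are dominated
by
\[
\Ga^\sharp(g,h)=\iint|\xi-\xi_*|^\ga\FM^{1/4}(\xi_*)
\big\{|g(\xi_*')h(\xi')|+|g(\xi_*)h(\xi)|\big\}\,d\om\,d\xi_*
\]
and $L^\sharp g=\Ga^\sharp(\FM^{1/4},g)+\Ga^\sharp(g,\FM^{1/4})$. To see
this, take $\xi_*-\xi$ as the integration variable in $\Ga^\pm$. Then
$\xi$-derivatives fall only on $\FM^{1/2}(\xi_*)$, $g$ and $h$. Since
$|\pa_\be\FM^{1/2}|\lesssim\FM^{1/4}$, Leibniz's rule gives
\begin{gather}
|\pa_\be\Ga^\pm(g,h)|\lesssim\sum_{\be_1+\be_2\le\be}
\Ga^\sharp(\pa_{\be_1}g,\pa_{\be_2}h),\label{leib1}\\
|\pa_\be\FL g-\FL\pa_\be g|\lesssim\sum_{\be'<\be}L^\sharp\pa_{\be'}g,
\qquad
|\pa_\be Kg|+|\pa_\be(\nu g)|\lesssim\sum_{\be'\le\be}L^\sharp\pa_{\be'}g.
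\label{leib2}
\end{gather}
One of the four terms in $L^\sharp g$ is local and is at most $C\nu|g|$.
We call the sum of the other three $K^\sharp g$, so that
$|Kg|\lesssim K^\sharp g$.

In the next two lemmas $-3<\ga<0$ and $w=\jx^se^{p\jx^2}$, with $s\ge0$
fixed and $0\le p\le\frac1{20}$. The constants do not depend on $p$.

\begin{lemma}\label{lem.coll}
We have
\begin{gather}
|w\Ga^\sharp(g,h)|_2\lesssim|wg|_2|wh|_2
+\min\big\{|g|_{H^2_\xi}|h|_2,\ |g|_2|h|_{H^2_\xi}\big\},\label{gam}\\
\big(K^\sharp g\,\big|\,w^2|h|\big)\lesssim
|\jx^{\frac{\ga-1}2}wg|_2\,|\jx^{\frac{\ga-1}2}wh|_2,\label{K}\\
|\nu^{-\frac12}wL^\sharp g|_2\lesssim|\nu^{\frac12}wg|_2 .\label{L}
\end{gather}
\end{lemma}

\begin{proof}
Let $(\zeta,\zeta_*)$ be any of the pairs $(\xi,\xi_*)$, $(\xi_*,\xi)$,
$(\xi',\xi_*')$, $(\xi_*',\xi')$. For fixed $\om$, the map
$(\xi,\xi_*)\mapsto(\zeta,\zeta_*)$ is an orthogonal involution of
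$\R^6$ that preserves $|\xi-\xi_*|$. In particular
$|\xi|^2\le|\zeta|^2+|\zeta_*|^2$, so $w(\xi)\le w(\zeta)w(\zeta_*)$.

\smallskip\noindent\emph{Proof of \eqref{gam}.}
The integral $\int|\xi-\xi_*|^\ga\FM^{1/4}(\xi_*)\,d\xi_*$ is bounded.
By the Cauchy-Schwarz inequality, $|w\Ga^\sharp(g,h)|_2^2$ is therefore
controlled by two integrals of the form
\[
\iiint|\xi-\xi_*|^\ga\FM^{1/4}(\xi_*)w^2(\xi)
|g(\zeta_*)h(\zeta)|^2\,d\om\,d\xi_*\,d\xi .
\]
Where $|\xi-\xi_*|\ge1$, use $w(\xi)\le w(\zeta)w(\zeta_*)$ and change
variables. This gives $C|wg|_2^2|wh|_2^2$. Where $|\xi-\xi_*|\le1$, the
factor $\FM^{1/4}(\xi_*)w^2(\xi)$ is bounded because $2p<\frac18$. The
same change of variables leaves
\[
C\iint_{|\xi-\xi_*|\le1}|\xi-\xi_*|^\ga|g(\xi_*)h(\xi)|^2\,d\xi_*\,d\xi .
\]
The kernel is integrable, so we may estimate either factor in
$L^\infty_\xi$ and use $H^2_\xi\subset L^\infty_\xi$.

\smallskip\noindent\emph{Proof of \eqref{K}.}
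The three terms of $K^\sharp g$ are
\[
\iint|\xi-\xi_*|^\ga\FM^{1/4}(\xi_*)\FM^{1/4}(\zeta_*)|g(\zeta)|\,d\om\,d\xi_*,
\qquad \zeta_*=\xi_*',\ \xi',\ \xi .
\]
Since $w\FM^{1/4}\lesssim\FM^{1/8}$, each contributes to the left side
of \eqref{K} at most
\[
C\iiint B\,|(wg)(\zeta)|\,|(wh)(\xi)|\,d\om\,d\xi_*\,d\xi,\qquad
B=|\xi-\xi_*|^\ga\FM^{1/8}(\xi_*)\FM^{1/8}(\zeta_*).
\]
The function $B$ is invariant under the involution. By the
Cauchy-Schwarz inequality it suffices to show that
$\iint B\,d\om\,d\xi_*\lesssim\jx^{\ga-1}$. We have
\[
\FM^{1/8}(\xi_*)\FM^{1/8}(\zeta_*)\le
e^{-|\xi_*|^2/32}\,e^{-|\zeta_*-\xi_*|^2/64},
\]
and in the three cases $|\zeta_*-\xi_*|/|\xi-\xi_*|$ equals
$|\cos\theta|$, $|\sin\theta|$ and $1$. In each case the integral of the
last exponential over $\om$ is at most $C\lag\xi-\xi_*\rag^{-1}$.
Integration in $\xi_*$ gives the required bound.

Finally, \eqref{L} follows from \eqref{K} by duality.
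\end{proof}

\begin{lemma}\label{lem.gard}
There is a constant $A>0$ such that, for real $g$,
\[
-\big(\FL g\,\big|\,(A+w^2)g\big)\ge\tfrac12|\nu^{\frac12}wg|_2^2-C|\FP g|_2^2 .
\]
\end{lemma}

\begin{proof}
We have $\jx^{\ga-1}=o(\nu)$ at infinity, and $w$ is bounded on balls
uniformly in $p$. Hence \eqref{K} gives
$-(\FL g\,|\,w^2g)\ge\frac12|\nu^{1/2}wg|_2^2-C'|\nu^{1/2}g|_2^2$. By
\eqref{coerc},
$-(\FL g\,|\,g)\ge\frac{\ka_0}2|\nu^{1/2}g|_2^2-C|\FP g|_2^2$. Take
$A=2C'/\ka_0$.
\end{proof}

The last lemma of this section justifies our energy identities at the
top order.

\begin{lemma}\label{lem.tr}
Let $J$ be a compact interval and $E\in L^\infty(J;W^{1,\infty}_x)$.
Suppose that $(\pa_t+\xi\cdot\na_x+E\cdot\na_\xi)h=S$, with $\jx h$ and
$\jx^{-1}S$ in $L^2(J\times\R^6)$. Then $h\in C(J;L^2)$, and $\|h\|^2$
is absolutely continuous with derivative $2\lag S,h\rag$.
\end{lemma}

\begin{proof}
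The characteristic flow is bi-Lipschitz, preserves measure, and changes
$\jx$ by a bounded factor. Composing with it reduces the equation to
$\pa_th=S$. For almost every $(x,\xi)$ we then have
$\pa_t(h^2)=2Sh$, and $Sh$ is integrable.
\end{proof}

We apply the lemma to $h=mg$, where $m=m(t,\xi)$ is a weight and $g$ is
a derivative of the unknown. Accordingly, the expression
$\lag E\cdot\na_\xi g,m^2g\rag$ will always mean
$-\frac12\lag E\cdot\na_\xi m^2,g^2\rag$.

\section{Estimates at a fixed frequency}\label{s3}

Let $u$ be a regular solution on $[0,T]$, with data as in Theorem
\ref{thm}. For almost every $k$,
\begin{equation}\label{eq.hat}
\pa_t\hat u+i\xi\cdot k\,\hat u-\hat E\cdot\xi\FM^{1/2}-\FL\hat u=\hat G,
\qquad ik\hat a=-|k|^2\hat E .
\end{equation}
Since $(G\,|\,\FM^{1/2})=0$, we have
\begin{equation}\label{amp}
\pa_ta+\na_x\cdot b=0,\qquad \pa_tE=-\na_x\De_x^{-1}\na_x\cdot b .
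\end{equation}
As $\hat E$ is parallel to $k$, it follows that
$\frac12\pa_t|\hat E|^2=-\RE(\hat E\cdot\overline{\hat b})$. This cancels
the field term when \eqref{eq.hat} is tested with $\hat u$, so
\begin{equation}\label{en.k}
\tfrac12\pa_t\big(|\hat u|_2^2+|\hat E|^2\big)-(\FL\hat u\,|\,\hat u)
=\RE(\hat G\,|\,\hat u).
\end{equation}

\begin{lemma}\label{lem.low}
We have $X(0)\lesssim\eps$ and
\[
\Phi:=\operatorname*{ess\,sup}_{0\le t\le T,\ k\in\R^3}
\big(|\hat u|_2^2+|\hat E|^2\big)^{\frac12}
\lesssim\eps+\int_0^T\!\!\int_{\R^3}|G|_2\,dx\,dt .
\]
\end{lemma}

\begin{proof}
Clearly $|\hat u_0(k)|_2\le\|u_0\|_{Z_1}$. Neutrality means
$\hat a_0(0)=0$, so
\[
|\hat E(0,k)|=\frac{|\hat a_0(k)|}{|k|}\le\big\||x|a_0\big\|_{L^1_x}
\le\big\||x|u_0\big\|_{Z_1}\le\eps .
\]
Using this for $|k|\le1$ and $|\hat E|\le|\hat a|$ for $|k|>1$, we get
$X(0)\lesssim\eps$. The bound on $\Phi$ follows from \eqref{en.k},
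because $\FL\le0$ and $|\hat G|_2\le\int|G|_2\,dx$.
\end{proof}

The next lemma supplies the dissipation of the fluid variables and the
field. Put
\[
z=|\nu^{\frac12}\{\FI-\FP\}\hat u|_2,\qquad
Z=|(\hat a,\hat b,\hat c,\hat E)| .
\]

\begin{lemma}\label{lem.I}
There is a real function $I(t,k)$ such that
$|I|\lesssim|k||\hat u|_2^2$ and
\[
\pa_tI+\tfrac1{16}|k|^2Z^2\lesssim\jk^2z^2+|k|\,|\FP_3\hat G|_2|\hat u|_2 .
\]
\end{lemma}

\begin{proof}
The moments
\[
\Theta_{mn}=\big(\hat u\,\big|\,(\xi_m\xi_n-\tfrac13\de_{mn}|\xi|^2)\FM^{1/2}\big),
\qquad
\Lambda=\tfrac1{10}\big(\hat u\,\big|\,(|\xi|^2-5)\xi\FM^{1/2}\big)
\]
are $O(z)$, since their test functions are orthogonal to $\CN$. Define
\[
I=\RE\Big\{ik\hat c\cdot\overline\Lambda
+\sum_{m,n}ik_m\hat b_n\overline{\Theta}_{mn}
+\tfrac14ik\hat a\cdot\overline{\hat b}\Big\}.
\]
This is a quadratic form in $\FP_3\hat u$ with coefficients $O(|k|)$.
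Hence $|I|\lesssim|k||\hat u|_2^2$, and $\hat G$ contributes
$O(|k||\FP_3\hat G|_2|\hat u|_2)$ to $\pa_tI$. We omit $\hat G$ from now
on.

Take moments of \eqref{eq.hat}. By \eqref{L}, the terms containing
$\{\FI-\FP\}\hat u$ are $O(\jk z)$. Up to such errors,
\begin{gather*}
\pa_t\hat a=-ik\cdot\hat b,\qquad
\pa_t\hat b=-ik(\hat a+2\hat c)+\hat E,\qquad
\pa_t\hat c=-\tfrac i3k\cdot\hat b,\\
\pa_t\Theta_{mn}=-i\big(k_m\hat b_n+k_n\hat b_m-\tfrac23\de_{mn}k\cdot\hat b\big),
\qquad \pa_t\Lambda=-ik\hat c .
\end{gather*}
Up to $O(\jk z\,|k|Z+\jk^2z^2)$, the time derivatives of the three terms
of $I$ are therefore
\[
-|k|^2|\hat c|^2,\qquad
-|k|^2|\hat b|^2-\tfrac13|k\cdot\hat b|^2,\qquad
\tfrac14|k\cdot\hat b|^2
-\tfrac14|k|^2\big(|\hat a|^2+2\RE(\hat a\overline{\hat c})+|\hat E|^2\big).
\]
In the last one we used $ik\hat a=-|k|^2\hat E$. Since
$\frac12|\hat a||\hat c|\le\frac18|\hat a|^2+\frac12|\hat c|^2$, their
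sum is at most $-\frac18|k|^2Z^2$. Young's inequality takes care of the
error.
\end{proof}

\section{Estimates on nonlinear terms}\label{s4}

The three lemmas below are product estimates at a fixed time. In each
product we apply \eqref{sob} to the factor with fewer derivatives.

\begin{lemma}\label{lem.ga}
$\trn\Ga^\pm(g,h)\trn\lesssim\tau^{-3/4}\trn g\trn\,\trn h\trn$.
\end{lemma}

\begin{proof}
By \eqref{leib1} it suffices to estimate
$\|w_{|\be|}\Ga^\sharp(g_1,h_2)\|$, where $g_1=D^{\al_1}_{\be_1}g$,
$h_2=D^{\al_2}_{\be_2}h$, $\al_1+\al_2=\al$ and $\be_1+\be_2\le\be$. The
bound \eqref{gam} is symmetric, so we may assume
$|\al_1|+|\be_1|\le N/2$. As $1\le w_{|\be|}\le w_{|\be_i|}$, we obtain
\[
\|w_{|\be|}\Ga^\sharp(g_1,h_2)\|\lesssim
\sup_x\big(|w_{|\be_1|}g_1|_2+|g_1|_{H^2_\xi}\big)\,\|w_{|\be_2|}h_2\| .
\]
Now use \eqref{sob}. At most $N/2+4\le N$ derivatives of $g$ occur.
\end{proof}

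\begin{lemma}\label{lem.F}
Let $E=E(x)$ be any vector field and $|\al|+|\be|\le N$. Then
\begin{equation}\label{Fsplit}
D^\al_\be F_Eg=E\cdot\na_\xi D^\al_\be g+g_{\al\be},\qquad
\|\jx^{-1}w_{|\be|}g_{\al\be}\|\lesssim\tau^{-\frac34}\|E\|_N\trn g\trn_+ .
\end{equation}
Consequently, for $m=1$ and for $m=w_{|\be|}$,
\[
|\lag D^\al_\be F_Eg,m^2D^\al_\be g\rag|
\lesssim\tau^{-\frac34}\|E\|_N\trn g\trn_+^2 .
\]
\end{lemma}

\begin{proof}
The remainder $g_{\al\be}$ is a linear combination of the terms
\[
D^{\al_1}E\cdot\na_\xi D^{\al-\al_1}_\be g\ \ (\al_1\ne0),\qquad
\xi\cdot D^{\al_1}E\;D^{\al-\al_1}_\be g,\qquad
D^{\al_1}E_i\;D^{\al-\al_1}_{\be-e_i}g .
\]
Multiply any of them by $\jx^{-1}w_{|\be|}$. By \eqref{w}, the result is
bounded by $|D^{\al_1}E|\,\jx w_{|\be'|}|D^{\al'}_{\be'}g|$, where
$D^{\al'}_{\be'}g$ is the derivative of $g$ that appears. Both factors
have order at most $N$, and the two orders add up to at most $N+1$. So
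one factor has order at most $N-2$, and \eqref{sob} gives
\eqref{Fsplit}. The leading term contributes
$-\frac12\lag E\cdot\na_\xi m^2,|D^\al_\be g|^2\rag$ to the inner
product. This is bounded using $|\na_\xi m^2|\lesssim\jx m^2$ and
\eqref{sob}.
\end{proof}

\begin{lemma}\label{lem.G}
$\|\FP_3G\|_N\lesssim\tau^{-3/4}X^2$ and
$\int_{\R^3}|G|_2\,dx\lesssim X^2$.
\end{lemma}

\begin{proof}
For $e\in\CG$ we have
$(F_Eu\,|\,e)=-E\cdot(u\,|\,\na_\xi e+\frac12\xi e)$. The first bound
thus follows from \eqref{sob} and Lemma \ref{lem.ga}. By \eqref{gam}
with $w=1$,
\[
|G|_2\lesssim|u|_2|u|_{H^2_\xi}+|E|\big(|\na_\xi u|_2+|\jx u|_2\big).
\]
Integrating in $x$ and using $\jx\le w_0$ gives the second bound.
\end{proof}

\section{A priori estimates}\label{s5}

In this section $u$ is a regular solution on $[0,T]$, and
$u=\bar u+v$ as in \eqref{def.v}. By \eqref{gauss},
$\trn\bar u\trn_+\lesssim\|\bar u\|_N\le\|u\|_N$. Hence
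\begin{equation}\label{equiv}
X^2\sim\|u\|_N^2+\|E\|_N^2+\trn v\trn^2,\qquad
\trn u\trn_+\lesssim X+\trn v\trn_+ .
\end{equation}
All error terms will be bounded by
\[
\CR=\tau^{-1}X^2+\tau^{-\frac34}X\big(X^2+\trn v\trn_+^2\big).
\]
The term $\tau^{-1}X^2$ accounts for the time derivatives of the factors
$\tau^{|\al|/2}$.

\subsection{The unweighted energy}

Let $\sigma(t,k)=\sum_{|\al|\le N}\tau^{|\al|}k^{2\al}$. Then
$\|g\|_N^2=\int\sigma|\hat g|^2\,dk$ and
$0\le\pa_t\sigma\le N\sigma/\tau$. Define
\[
\CE_{-1}=\|u\|_N^2+\|E\|_N^2+\eta_0\int\frac{\sigma I}{\jk^2}\,dk,\qquad
\CD_{-1}=\int\sigma\Big(z^2+\frac{|k|^2}{\jk^2}Z^2\Big)\,dk .
\]

\begin{lemma}\label{lem.e0}
If $\eta_0>0$ is a small enough constant, then
$\CE_{-1}\sim\|u\|_N^2+\|E\|_N^2$ and
\[
\frac d{dt}\CE_{-1}+\ka\CD_{-1}\lesssim\CR .
\]
\end{lemma}

\begin{proof}
Apply $D^\al$ to \eqref{eq.u}, test with $D^\al u$, and sum over
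$|\al|\le N$. The linear field term cancels by \eqref{amp}, as in
\eqref{en.k}. By \eqref{coerc} and Lemmas \ref{lem.ga} and \ref{lem.F},
\[
\frac d{dt}\big(\|u\|_N^2+\|E\|_N^2\big)+2\ka_0\int\sigma z^2\,dk
\le\frac N\tau X^2+2\sum_{|\al|\le N}\lag D^\al G,D^\al u\rag\lesssim\CR .
\]
By Lemmas \ref{lem.I} and \ref{lem.G},
\[
\frac d{dt}\int\frac{\sigma I}{\jk^2}\,dk
+\frac1{16}\int\sigma\frac{|k|^2}{\jk^2}Z^2\,dk
\lesssim\int\sigma z^2\,dk+\CR .
\]
Add $\eta_0$ times the second inequality to the first. The equivalence
follows from $|I|\lesssim|k||\hat u|_2^2$.
\end{proof}

\subsection{The weighted energy}

For $0\le j\le N$ let $W_j^2=A+w_j^2\sim w_j^2$, where $A$ is large
enough for Lemma \ref{lem.gard} to hold with each $w=w_j$. Write
$v^\al_\be=D^\al_\be v$, and define
\[
\CE_j=\sum_{|\be|=j,\ |\al|\le N-j}\|W_jv^\al_\be\|^2,\qquad
\CD_j=\sum_{|\be|=j,\ |\al|\le N-j}\|\mu^{\frac12}w_jv^\al_\be\|^2 .
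\]

\begin{lemma}\label{lem.ej}
For $0\le j\le N$,
\[
\frac d{dt}\CE_j+\ka\CD_j\lesssim\sum_{i=-1}^{j-1}\CD_i+\CR .
\]
\end{lemma}

\begin{proof}
{\bf Step 1.} Apply $\FI-\Pi\FP$ to \eqref{eq.u}. Since $\FL\bar u=0$
and $\FP\FL=0$, we get
\begin{equation}\label{eq.v}
\pa_tv+\xi\cdot\na_xv+F_Ev-\FL v=R+S,
\end{equation}
where
\begin{align*}
R&=(1-\Pi)E\cdot\xi\FM^{1/2}+\Pi\FP(\xi\cdot\na_xu)-\xi\cdot\na_x\bar u,\\
S&=\Ga(u,u)-F_E\bar u-\Pi\FP G .
\end{align*}
The function $R$ takes values in $\CG$. For $|k|\le1$ we have
$|\nu^{1/2}\hat v|_2=z$ and $|\hat R|_2\lesssim|k|(z+Z)$. For $|k|>1$ we
have $|\nu^{1/2}\hat v|_2+|\hat R|_2\lesssim z+Z$. Therefore
\begin{equation}\label{R}
\|\nu^{\frac12}v\|_N^2+\|R\|_N^2\lesssim\CD_{-1}.
\end{equation}
By Lemmas \ref{lem.ga} and \ref{lem.G}, together with \eqref{sob} and
\eqref{gauss},
\begin{equation}\label{S}
\trn S\trn\lesssim\tau^{-\frac34}X^2 .
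\end{equation}

\smallskip\noindent{\bf Step 2.} Let $|\be|=j$ and $|\al|\le N-j$. Apply
$D^\al_\be$ to \eqref{eq.v} and test with $W_j^2v^\al_\be$. Lemma
\ref{lem.gard} provides the first term of $\mu$, and the bound on
$-\pa_tw_j$ in \eqref{w} provides the second. We obtain
\begin{multline*}
\frac12\frac d{dt}\|W_jv^\al_\be\|^2+\ka\|\mu^{\frac12}w_jv^\al_\be\|^2
\le C\|\FP v^\al_\be\|^2+\frac N{2\tau}\|W_jv^\al_\be\|^2\\
+\lag Y,W_j^2v^\al_\be\rag
+\lag D^\al_\be(S-F_Ev),W_j^2v^\al_\be\rag ,
\end{multline*}
where
\[
Y=(\pa_\be\FL-\FL\pa_\be)D^\al v
-\tau^{-\frac12}\sum_{i=1}^3\be_i\,v^{\al+e_i}_{\be-e_i}+D^\al_\be R .
\]

Integration by parts in $\xi$ and \eqref{R} give
$\|\FP v^\al_\be\|^2\lesssim\|\nu^{1/2}D^\al v\|^2\lesssim\CD_{-1}$. The
second and fourth terms on the right are $O(\CR)$, by \eqref{S} and
Lemma \ref{lem.F}. For the third term we claim that
\[
\|\mu^{-\frac12}w_jY\|^2\lesssim\sum_{i=-1}^{j-1}\CD_i .
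\]
For the commutator with $\FL$, this follows from \eqref{leib2},
\eqref{L}, $\nu\lesssim\mu$, and $w_j\le w_i$ for $i<j$. For the middle
term of $Y$, it follows from
\begin{equation}\label{shift}
\tau^{-\frac12}w_j\le\mu\,w_{j-1},
\end{equation}
which holds because $w_j=\jx^\ga w_{j-1}$. For $D^\al_\be R$, it follows
from \eqref{gauss} and \eqref{R}. Now apply Young's inequality to
$\lag Y,W_j^2v^\al_\be\rag$ and sum over $\al$ and $\be$.
\end{proof}

\subsection{Construction of $\CE$}

For a small constant $\eta>0$, put
\[
\CE=\sum_{j=-1}^N\eta^{j+1}\CE_j,\qquad \CD=\sum_{j=-1}^N\CD_j,\qquad
\CX(T)=\sup_{0\le t\le T}\tau^{\frac34}X(t).
\]
By \eqref{equiv} and \eqref{mu},
\begin{equation}\label{ED}
\CE\sim X^2,\qquad
\tau^{-\frac32}\trn v\trn_+^2\le\CD,\qquad
\tau^{-\frac34}\trn v\trn^2\le\CD .
\end{equation}

\begin{lemma}\label{lem.A}
There are constants $\eta,\de_1\in(0,1)$ such that \eqref{A} holds on
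$[0,T]$ whenever $\CX(T)\le\de_1$.
\end{lemma}

\begin{proof}
The inequalities of Lemmas \ref{lem.e0} and \ref{lem.ej} form a
triangular system. For small $\eta$ they therefore add up to
$\frac d{dt}\CE+\ka\CD\le C\CR$. If $X\le\de_1\tau^{-3/4}$, then
\[
\CR\le2\tau^{-1}X^2+\de_1\tau^{-\frac32}\trn v\trn_+^2
\le2\tau^{-1}X^2+\de_1\CD .
\]
For small $\de_1$ the last term is absorbed by the left side.
\end{proof}

\section{Global existence}\label{s6}

We first turn \eqref{A} into a decay estimate.

\begin{lemma}\label{lem.X}
There is a constant $C_3$, independent of $T$, such that every regular
solution on $[0,T]$ with data as in Theorem \ref{thm} and
$\CX(T)\le\de_1$ satisfies
\[
\CX(T)\le C_3\{\eps+\CX(T)^2\}.
\]
\end{lemma}

\begin{proof}
{\bf Step 1.} We prove \eqref{B}. By \eqref{gauss} and \eqref{ED},
\[
\CE\lesssim\trn v\trn^2+\|\bar u\|_N^2+\|E\|_N^2
\lesssim\tau^{\frac34}\CD+\int\sigma Z^2\,dk .
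\]
Where $\tau|k|^2>r$ we have $1\le(1+\tau/r)|k|^2/\jk^2$, so this region
contributes at most $(1+\tau/r)\CD_{-1}$ to the integral. The ball
$\tau|k|^2\le r$ has volume $C(r/\tau)^{3/2}$, and on it
$\sigma\le C(r)$ and $Z\lesssim\Phi$. This gives \eqref{B}.

\smallskip\noindent{\bf Step 2.} Fix constants $r$ and $t_1$ so large
that $(C_1+2)C_2(\tau^{-1/4}+r^{-1})\le\ka$ for $t\ge t_1$, with $\ka$
as in \eqref{A}. For $t_1\le t\le T$, \eqref{A} and \eqref{B} yield
\[
\frac d{dt}(\tau^2\CE)
\le\tau^2\big\{(C_1+2)\tau^{-1}\CE-\ka\CD\big\}
\lesssim\tau^{-\frac12}\Phi^2 .
\]
For $t\le t_1$, \eqref{A} alone gives
$\CE(t)\le(1+t_1)^{C_1}\CE(0)\lesssim\eps^2$. Hence
$\tau^2\CE\lesssim\eps^2+\tau^{1/2}\Phi^2$ on $[0,T]$, and so
$\CX(T)\lesssim\eps+\Phi$. Finally, by Lemmas \ref{lem.low} and
\ref{lem.G},
\[
\Phi\lesssim\eps+\CX(T)^2\int_0^\infty\tau^{-\frac32}\,dt
\lesssim\eps+\CX(T)^2 .\qedhere
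\]
\end{proof}

It remains to construct local solutions in the same norms.

\begin{lemma}\label{lem.loc}
There are $\de_0,T_0\in(0,1)$ with the following property. If data at a
time $t_0\ge0$ satisfy $\FM^{1/2}+u(t_0)\ge0$ and
$(1+t_0)^{3/4}X(t_0)\le\de_0$, then there is a regular solution on
$J=[t_0,t_0+T_0]$ with $\FM^{1/2}+u\ge0$ and $X$ continuous. Moreover,
on any compact interval, two solutions with the same data and bounded
$X$ coincide.
\end{lemma}

\begin{proof}
{\bf Step 1.} Start from $(u^0,E^0)=(0,0)$. With the given data at
$t_0$, solve the linear equations
\begin{align*}
&(\pa_t+\xi\cdot\na_x+F_{E^n}+\nu)u^{n+1}+\Ga^-(u^n,u^{n+1})
=E^n\cdot\xi\FM^{1/2}+Ku^n+\Ga^+(u^n,u^n),\\
&\pa_tE^{n+1}=-\na_x\De_x^{-1}\na_x\cdot b^n,
\end{align*}
the first one by characteristics. For $h^n=\FM^{1/2}+u^n$ the first
equation reads
\[
(\pa_t+\xi\cdot\na_x+F_{E^n})h^{n+1}+\Ga^-(h^n,h^{n+1})=\Ga^+(h^n,h^n).
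\]
Since $\Ga^-(h^n,\cdot)$ is a multiplication operator, $h^n\ge0$ implies
$h^{n+1}\ge0$.

Let $X_n^2=\trn u^n\trn^2+\|E^n\|_N^2$, and assume that
$X_n\le2X(t_0)$ on $J$. Then
$\tau^{-3/4}X_n\lesssim\de_0\tau^{-3/2}$. By \eqref{leib2} and
\eqref{L}, both $K$ and $\nu$ are bounded in the norm $\trn\cdot\trn$.
The commutator of $D^\al_\be$ with $\xi\cdot\na_x$ is bounded as well,
because $w_j\le w_{j-1}$. Thus \eqref{w} and Lemmas \ref{lem.ga} and
\ref{lem.F} give
\[
\frac d{dt}X_{n+1}^2+(2\la\vth-C\de_0)\tau^{-\frac32}\trn u^{n+1}\trn_+^2
\le C(X_n^2+X_{n+1}^2).
\]
To see that these norms are finite, make the estimate first with smooth
approximations of the coefficients and $C_c^\infty$ approximations of
the data and the right side. The solution is then smooth and compactly
supported, and the bound passes to the limit. For small $\de_0$ and
$T_0$, independent of $t_0$, Gronwall's inequality gives
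$X_{n+1}\le2X(t_0)$ on $J$. It also gives a bound for
$\int_J\trn u^{n+1}\trn_+^2\,dt$ that is uniform in $n$.

\smallskip\noindent{\bf Step 2.} In this step constants may depend on
$J$ and on the bound for $X_n$. Let $g=u^{n+1}-u^n$ and
$y_n=\|\tilde wg\|^2+\|E^{n+1}-E^n\|^2$. For $n\ge1$, subtracting two
consecutive equations gives
\[
(\pa_t+\xi\cdot\na_x+F_{E^n})g=S_n,\qquad
\|\tilde wS_n\|^2\le C(y_n+y_{n-1}).
\]
For the collision terms in $S_n$, the bound follows from Lemma
\ref{lem.coll}, with the supremum in $x$ and the $H^2_\xi$ norm placed
on the factor that is not a difference. For the term
$F_{E^n-E^{n-1}}u^n$, it follows from \eqref{sob}, $\tilde w\le w_1$ and
$\jx\tilde w\le w_0$.

Test the equation with $\tilde w^2g$. The term $F_{E^n}g$ contributes at
most
\[
C\|\jx^{\frac12}\tilde wg\|^2
\le\la\vth\,\tau^{-\frac32}\|\jx\tilde wg\|^2+C\|\tilde wg\|^2,
\]
and the first term on the right is absorbed by the one coming from
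$\pa_t\tilde w$. Hence $y_n'\le C(y_n+y_{n-1})$ and $y_n(t_0)=0$, so
that $y_n\le C^{n+1}/n!$. The same computation for the difference of two
solutions with bounded $X$ gives $y'\le Cy$. It requires no smallness,
and it proves uniqueness.

\smallskip\noindent{\bf Step 3.} By Step 2, $(u^n,E^n)$ converges in
$C(J;L^2)$. The limit $(u,E)$ inherits the sign condition and the bounds
of Step 1. It solves the kinetic equation in \eqref{eq.u}, and it
satisfies \eqref{amp}. So $E$ is a gradient and
$\pa_t(\na_x\cdot E-a)=0$, which gives $E=\na_x\De_x^{-1}a$. By
\eqref{Fsplit}, Lemma \ref{lem.tr} applies to each
$w_{|\be|}D^\al_\be u$, and by \eqref{amp}, $E\in C(J;H^N)$. Thus $X$ is
continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $\de=\min\{\de_0,\de_1,1/(2C_3)\}$. Choose $\eps_0$ so small that
$2C_3\eps_0\le\de/2$ and $X(0)\le\de/2$; the latter is possible by Lemma
\ref{lem.low}. Let $T^*$ be the supremum of those $T$ for which the
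solution of Lemma \ref{lem.loc} continues to $[0,T]$ with
$\CX(T)\le\de$. Then $T^*>0$, and Lemma \ref{lem.X} shows that
\[
\CX(T)\le2C_3\eps\le\de/2\qquad\text{for all }T<T^* .
\]
If $T^*$ were finite, we could apply Lemma \ref{lem.loc} at a time
$t_0\in(T^*-T_0,T^*)$. By the continuity of $X$, the bound $\CX\le\de$
would persist beyond $T^*$, which is a contradiction. Hence
$T^*=\infty$ and $X\le2C_3\eps\tau^{-3/4}$, which is \eqref{main}.
Positivity and uniqueness are part of Lemma \ref{lem.loc}. Finally,
$|\hat\phi|=|\hat E|/|k|$ is integrable in $k$, so $\phi\to0$ as
$|x|\to\infty$.
\end{proof}

\begin{remark}\label{rem.soft}
Theorem \ref{thm} also holds for $-3<\ga<-2$ if one takes
$w_j=\jx^{2(\ell-j)}e^{q(t)\jx^2}$ with $\ell\ge N$. These weights
satisfy \eqref{w}, so only \eqref{mu} and \eqref{shift} need to be
checked. Taking geometric means of the two terms in
$\mu\ge\jx^{-3}+\tau^{-3/2}\jx^2$ gives
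\[
\mu\ge\tau^{-\frac12}\jx^{-\frac43},\qquad \mu\ge\tau^{-\frac9{10}} .
\]
The first inequality implies \eqref{shift}. The second replaces
$\tau^{3/4}$ by $\tau^{9/10}$ in \eqref{B}, and the proof of Lemma
\ref{lem.X} uses only that this exponent is less than one.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CIP} C. Cercignani, R. Illner and M. Pulvirenti,
\emph{The Mathematical Theory of Dilute Gases}, Springer, 1994.

\bibitem{DS} R.-J. Duan and R. M. Strain, Optimal time decay of the
Vlasov-Poisson-Boltzmann system in $\R^3$,
\emph{Arch. Ration. Mech. Anal.} 199 (2011), 291--328.

\bibitem{DYZh} R.-J. Duan, T. Yang and H.-J. Zhao, The
Vlasov-Poisson-Boltzmann system in the whole space: the hard potential
case, \emph{J. Differential Equations} 252 (2012), 6356--6386.

\bibitem{DYZ} R.-J. Duan, T. Yang and H.-J. Zhao, The
Vlasov-Poisson-Boltzmann system for soft potentials,
\emph{Math. Models Methods Appl. Sci.} 23 (2013), 979--1028;
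arXiv:1112.1453.

\bibitem{Guo02} Y. Guo, The Vlasov-Poisson-Boltzmann system near
Maxwellians, \emph{Comm. Pure Appl. Math.} 55 (2002), 1104--1135.

\bibitem{Guo03} Y. Guo, Classical solutions to the Boltzmann equation
for molecules with an angular cutoff,
\emph{Arch. Ration. Mech. Anal.} 169 (2003), 305--353.

\bibitem{Guo04} Y. Guo, The Boltzmann equation in the whole space,
\emph{Indiana Univ. Math. J.} 53 (2004), 1081--1094.

\bibitem{GW} Y. Guo and Y.-J. Wang, Decay of dissipative equations and
negative Sobolev spaces, \emph{Comm. Partial Differential Equations} 37
(2012), 2165--2208.

\bibitem{Ka} S. Kawashima, The Boltzmann equation and thirteen moments,
\emph{Japan J. Appl. Math.} 7 (1990), 301--320.

\bibitem{Mo} C. Mouhot, Explicit coercivity estimates for the linearized
Boltzmann and Landau operators,
\emph{Comm. Partial Differential Equations} 31 (2006), 1321--1348.

\bibitem{Sch} M. E. Schonbek, $L^2$ decay for weak solutions of the
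Navier-Stokes equations, \emph{Arch. Ration. Mech. Anal.} 88 (1985),
209--222.

\bibitem{SS} V. Sohinger and R. M. Strain, The Boltzmann equation, Besov
spaces, and optimal time decay rates in $\R^n_x$, \emph{Adv. Math.} 261
(2014), 274--332.

\bibitem{St} R. M. Strain, Optimal time decay of the non cut-off
Boltzmann equation in the whole space, \emph{Kinet. Relat. Models} 5
(2012), 583--613.

\bibitem{SG} R. M. Strain and Y. Guo, Exponential decay for soft
potentials near Maxwellian, \emph{Arch. Ration. Mech. Anal.} 187 (2008),
287--339.

\bibitem{WZL} W. Wu, F. Zhou and Y. Li, Diffusive limit of the
Vlasov-Poisson-Boltzmann system for the full range of cutoff potentials,
arXiv:2307.14088.

\bibitem{XXZ13} Q.-H. Xiao, L.-J. Xiong and H.-J. Zhao, The
Vlasov-Poisson-Boltzmann system with angular cutoff for soft potentials,
\emph{J. Differential Equations} 255 (2013), 1196--1232.

\bibitem{XXZ17} Q.-H. Xiao, L.-J. Xiong and H.-J. Zhao, The
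Vlasov-Poisson-Boltzmann system for the whole range of cutoff soft
potentials, \emph{J. Funct. Anal.} 272 (2017), 166--226;
arXiv:1403.2584.

\end{thebibliography}

\end{document}
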